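\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\B}{\mathcal B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Kup}{\operatorname{Kup}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Braided Hopf algebras and 3-manifold invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg's invariant of framed 3-manifolds is defined for Hopf objects in symmetric categories. We remove the symmetry hypothesis: every Hopf algebra $H$ in a rigid braided category determines a skein in every closed, framed 3-manifold. If the category is symmetric, the value of the skein is Kuperberg's invariant, up to normalization. If the category is modular, semisimple or not, the value is the surgery invariant of the category of Yetter--Drinfeld modules over $H$.
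\end{abstract}

\maketitle

The main theorem of Kuperberg \cite{Ku} associates a scalar $\Kup(M,f,H)$ to a closed 3-manifold $M$ with a framing $f$ and a Hopf object $H$ in a symmetric pivotal category. The scalar is the value of an abstract tensor network, and symmetry is what gives such a network a value. Braided categories are explicitly excluded in \cite[\S3]{Ku}. This leaves out most Nichols algebras, among them the nilpotent halves of the small quantum groups.

We remove the restriction by embedding a network in $M$ and proving that it is well defined up to local relations. The result (Theorem~\ref{main}) is a skein $\#(M,f,H)$, defined for every Hopf algebra $H$ in every rigid braided monoidal category $\B$. The category need not be linear, finite, or pivotal. If $\B$ is a ribbon category, the invariant gives an element of the usual skein module of $M$.

Two further theorems identify the skein. If $\B$ is symmetric, its value is Kuperberg's invariant, up to a sign and the normalization of the degree of the framing (Theorem~\ref{symmetric}). If $\B$ is modular, the skein can be evaluated by the Reshetikhin--Turaev--Lyubashenko invariant $\tau_\B$, and the value is given by a surgery formula in the category $\Y$ of Yetter--Drinfeld modules over $H$ (Theorem~\ref{surgery}). This holds for every $H$. When $\Y$ has a ribbon structure, it says that
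$$\tau_\B\bigl(M,\#(M,f,H)\bigr)=\tau_\Y(M)$$
up to a framing anomaly. The category $\Y$ need not be a Drinfeld center. For example, if $\ell$ is odd, the braided line $\mathbb C[x]/(x^\ell)$ gives $|H_1(M)|$ times the $\mathrm{SO}(3)$ invariant of a rational homology sphere, rather than the squared modulus of this number.

The earlier extensions known to us go in other directions. Kashaev and Virelizier \cite{KV} treat involutory Hopf algebras in symmetric categories. Costantino, Geer, Patureau-Mirand, and Turaev \cite{CGPT} replace the Hopf algebra by a pivotal category; see \cite{BCG} for the comparison with Drinfeld centers. When $\B$ is the category of vector spaces, Theorem~\ref{surgery} is a formula of the kind conjectured by Sawin \cite{Sa} and proved by Chang and Cui \cite{CC} for double balanced Hopf algebras.

The closest construction is that of Mihalache, Suzuki, and Terashima \cite{MST}. They place a solution of the pentagon equation \cite{BS,Kas} at the vertices of a flow-spine \cite{Is,BP}, and we take this idea from them. Their invariant requires a symmetric category and a rational homology sphere, and they leave open its relation to Kuperberg's invariant.

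\section{The basic idea; the pentagon}

Take a non-singular flow on $M$, and look along its orbits as if they were rays of light. Hang opaque disks transverse to the flow, enough of them that no ray goes on forever. The rim of one disk will then appear to cross the rim of another, or of itself, at finitely many places.

Color the rims by $H$. At each apparent crossing, comultiply the front strand and multiply one of the two factors into the back strand. If $H$ is a group algebra, this rule is a relation of Wirtinger type in $\pi_1(M)$. As the disks move, the crossings change by Reidemeister moves of the second and third kinds. On one side of a third move, the middle disk hides the back strand from the front strand. The move therefore exchanges three crossings for two, and it is governed by the pentagon equation.

Each move takes place in a small box around one ray. Nothing is ever passed through anything else, so a braiding suffices. The remaining difficulty is that strands can turn around the direction of the flow, which calls for a pivotal structure. The square of the antipode provides one.

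\section{Topology}

In what follows, $M$ is a closed, connected, oriented 3-manifold. Corners are smoothed without comment.

\subsection{Framings and skeins}

Let $Q=[-1,1]^3$ and $M^\circ=Q\mathbin{\#}M$, so that $M^\circ$ is the complement of a ball in $M$. The four vertical faces of $Q$ form the \emph{wall}. A \emph{framing} is a pair $f=(v,w)$ of pointwise independent vector fields on $M^\circ$ that equals $(-\partial_z,\partial_x)$ near the boundary. Homotopies are fixed near the boundary. Once a framing of the missing ball is chosen, these framings correspond to framings of $M$.

Since $\pi_2(\mathrm{SO}(3))=0$ and $\pi_3(\mathrm{SO}(3))=\Z$, every spin structure on $M$ comes from a framing, and the framings with a given spin structure form an affine $\Z$-space up to homotopy. The framing $f+d$ is obtained by placing a cube with a framing of degree $d$ next to $M^\circ$.

We always look in the direction of $v$, so that upstream is in front. Planar diagrams are read from bottom to top, and a braiding $c_{X,Y}$ is drawn with $X$ in front. A \emph{flow box} is an embedded product of a disk and an interval whose interval fibers are segments of orbits of $v$.

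Let $\Pc$ be a pivotal braided category. A \emph{$\Pc$-graph} is an embedded graph whose edges are oriented, colored by objects, and nowhere tangent to $v$. Its vertices are coupons transverse to $v$ and labelled by morphisms. Edges enter a coupon at its bottom and leave at its top, and they may also end at fixed points of the wall. If a graph meets the boundary of a flow box only in its side, then the part in the box projects to a planar diagram. This diagram has a value in $\Pc$, which is invariant under regular isotopy \cite{FY,TV}.

Let $\Sk_\Pc(M,f)$ be the set of pairs consisting of a framing homotopic to $f$ and a $\Pc$-graph, modulo two operations:
\begin{itemize}
\item deforming the framing and the graph simultaneously;
\item replacing the part of the graph in a flow box by another with the same value.
\end{itemize}
For a ribbon category $\B$, let $\Sk_\B(M)$ be the usual set of $\B$-colored ribbon graphs in $M$ modulo isotopy and local relations, or the usual skein module if $\B$ is linear.

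\subsection{Screens and chords}

An orbit of $v$ is \emph{complete} if it is defined for all time. A \emph{screen} is a finite disjoint union $D$ of disks transverse to $v$ with two properties:
\begin{itemize}
\item Each disk meets $\partial M^\circ$ in one horizontal arc of the wall, and these arcs have disjoint vertical projections.
\item Every complete orbit meets the interior of $D$.
\end{itemize}
The rest of the boundary of each disk is its \emph{rim}. We orient a rim so that the disk lies on its right. A \emph{trivial disk} is a small half-disk at the wall whose orbits meet no other disk.

\begin{lemma}\label{bounded}
The orbit segments that miss the interior of a screen have bounded length. The bound persists under small deformations of $(v,D)$. In particular, being a screen is an open condition.
\end{lemma}
\begin{proof}
Otherwise there are pairs $(v_n,D_n)\to(v,D)$ with such segments of length tending to infinity. A limit of their midpoints has a complete orbit under $v$. This orbit crosses the interior of $D$ transversely, so for large $n$ in the subsequence the $n$th segment crosses the interior of $D_n$, a contradiction.
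\end{proof}

\begin{lemma}\label{block}
Let $F$ be a finite union of compact surfaces transverse to $v$. There is a finite disjoint union of transverse disks, missing $F$ and $\partial M^\circ$, whose interior meets every complete orbit.
\end{lemma}
\begin{proof}
The union of the complete orbits is compact, and each orbit meets $F$ at a discrete set of times. Hence there are transverse disks $C_1,\dots,C_n$, missing $F$ but perhaps not each other, which together meet every complete orbit. We replace them one at a time.

Suppose that $E$ is a finite disjoint union of disks whose interior meets every orbit through $C_1,\dots,C_{i-1}$. Take a thin flow box around $C_i$ that misses $F$. Each point of $C_i$ has a disk neighborhood $O$ such that $O\times\{s\}$ misses $E$ for an open set of heights $s$. Cover $C_i$ by the interiors of finitely many such neighborhoods, and add them to $E$ at distinct heights.
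\end{proof}

\begin{proposition}\label{screens}
Screens exist. Any two screens for $v$ are related by isotopy through screens and by adding and deleting trivial disks.
\end{proposition}
\begin{proof}
Take disks as in Lemma~\ref{block}. Their complement is connected, so they can be joined to the wall by disjoint arcs. Generic arcs are nowhere tangent to $v$, and they thicken to thin bands transverse to $v$. The disks and bands form a screen.

If $D$ and $D'$ are disjoint screens whose union is a screen, then $D$ and $D'$ are equivalent, because in $D\cup D'$ either one can be shrunk within itself to trivial disks.

Now let $D_0$ and $D_1$ be arbitrary. By Lemma~\ref{block}, choose disks $E_0$ missing $D_0\cup D_1$, and then disks $E_1$ missing $D_0\cup D_1\cup E_0$. Join $E_0$ to the wall by arcs that avoid $D_0\cup E_1$, and join $E_1$ to the wall by arcs that avoid $D_1\cup E_0$. By general position all of the arcs are disjoint. Thickening them gives screens $\widehat E_0$ and $\widehat E_1$. With suitable endpoints on the wall, the previous paragraph applies to each consecutive pair in the list $D_0,\widehat E_0,\widehat E_1,D_1$.
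\end{proof}

It will be useful to allow, besides $D$, a tangle $T$ of arcs that are nowhere tangent to $v$ and miss $D$. The ends of $T$ lie on the wall, on distinct vertical lines that miss $D$. The rims and the arcs of $T$ are called \emph{strands}. A \emph{chord} is an orbit segment of positive length that has both ends on strands and misses the interior of $D$. A chord is embedded, since periodic orbits meet the interior of $D$. It therefore lies in a thin flow box. We call $(v,D,T)$ \emph{generic} if no chord meets a strand in its interior and the two strands at the ends of each chord project transversely.

\begin{lemma}\label{generic}
Generic configurations are dense, and they have finitely many chords. A path between two generic configurations can be perturbed so that it is generic except at finitely many times. At each such time there is one simple tangency of two projected strands, or one chord that meets three strands with pairwise transverse projections.
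\end{lemma}
\begin{proof}
In a compact family, the lengths of chords are bounded above by Lemma~\ref{bounded}. They are bounded below because the strands are embedded and nowhere tangent to $v$. So the set of chords is compact, and finitely many flow boxes suffice. The strands can be perturbed independently near distinct points, by small isotopies of $D\cup T$, so multijet transversality applies. For $k$ points of strands to lie on one segment is $2k-2$ conditions on $k$ parameters, and each tangency is one more condition.
\end{proof}

\section{Hopf algebras}

Let $(H,m,\eta,\Delta,\epsilon,S)$ be a Hopf algebra in a small rigid braided category $\B$. We suppress associators, and we write $c^2=c_{Y,X}c_{X,Y}$. The duality maps are $\ev:X^*\ot X\to\mathbf 1$ and $\coev:\mathbf 1\to X\ot X^*$. The antipode satisfies
\begin{equation}\label{anti}
Sm=mc(S\ot S),\qquad \Delta S=(S\ot S)c\Delta.
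\end{equation}
It is invertible by a theorem of Takeuchi \cite{Ta}. (That theorem assumes equalizers, which the Yoneda embedding supplies.)

Let $\Pc$ be the category of pairs $(X,t_X)$, where $t_X$ is any automorphism of $X\in\B$. Morphisms are required to commute with $t$, and $t_{X\ot Y}=c^2(t_X\ot t_Y)$. Let $u:X\to X^{**}$ be the Drinfeld isomorphism, defined by $\ev_{X^*}(u\ot1)=\ev_Xc_{X,X^*}$. Since $u_X\ot u_Y=u_{X\ot Y}c^2$ \cite[\S8.9]{EGNO}, the maps $ut$ identify $\Pc$ with Shimizu's pivotal cover of $\B$ \cite{Sh1}. Thus $\Pc$ is a pivotal braided category, with the same $c$, $\ev$, and $\coev$ as $\B$ and with pivotal structure $ut$. The value of the clockwise positive curl is $t$. We write $\ev':X\ot X^*\to\mathbf1$ and $\coev'$ for the second pair of duality maps in $\Pc$.

By \eqref{anti}, the structure maps of $H$ are morphisms of $\Pc$ if we put
$$t_H=S^2.$$
For the rest of this section we work in $\Pc$. The letter $X$ denotes a left module with action $\rho$, and $U$ denotes a left comodule with coaction $\delta$. We write $X_0$ and $U_0$ for the same objects with trivial action and coaction. The following lemma is a form of a known criterion for pivotality; compare \cite{BV1}.

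\begin{lemma}\label{duals}
The dual of a module has a module structure for which $\ev$, $\coev$, $\ev'$, and $\coev'$ are all module maps. The same holds for comodules.
\end{lemma}
\begin{proof}
The usual action on $X^*$, which makes $\ev$ and $\coev$ module maps, is defined by
$$\ev(\rho_{X^*}\ot1)=\ev\bigl(1\ot\rho_X(S\ot1)\bigr)(c_{H,X^*}\ot1).$$
Applying this formula twice gives
$$u^{-1}\rho_{X^{**}}(1\ot u)=\rho_X(S^2\ot1)c^2.$$
Since $\rho_X$ is a morphism of $\Pc$, we also have $t_X\rho_X=\rho_Xc^2(S^2\ot t_X)$. Hence $ut:X\to X^{**}$ is a module map, and so are $\ev'$ and $\coev'$. For comodules, reverse all arrows. This rotates diagrams by a half-turn about the $x$-axis, which preserves both $c$ and $t$.
\end{proof}

Define
$$R_{U,X}=(\rho_X\ot1)(1\ot c_{U,X})(\delta_U\ot1):U\ot X\to X\ot U.$$
This map is natural for comodule maps of $U$ and module maps of $X$, and it equals $c$ if either structure is trivial. Associativity and coassociativity give
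\begin{equation}\label{hex}
R_{U\ot U',X}=(R_{U,X}\ot1)(1\ot R_{U',X}),\qquad
R_{U,X\ot X'}=(1\ot R_{U,X'})(R_{U,X}\ot1).
\end{equation}
By \eqref{hex} and Lemma~\ref{duals}, caps and cups of both kinds slide through $R$, just as they slide through a braiding. In particular $R$ is invertible, and rotating $R_{U,X}$ in the plane gives $R^{-1}_{U^*,X}$, $R_{U^*,X^*}$, and $R^{-1}_{U,X^*}$. So a crossing with a comodule in front and a module behind has a well-defined value, however it is turned. We call it an \emph{$R$-crossing}.

A \emph{Yetter--Drinfeld module} is a module and comodule $W$ such that every $R_{W,X}$ is a module map. Such objects, in $\Pc$ or in $\B$, form a rigid braided category with braiding $R$ \cite{Be}. We regard $H$ itself as the regular module and comodule.

\begin{lemma}\label{pentagon}
For all $U$ and $X$,
$$(1\ot R_{U,H})(R_{U,X}\ot1)(1\ot R_{H,X})=(R_{H,X}\ot1)(1\ot c_{U,X})(R_{U,H}\ot1).$$
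If $H$ is replaced by a Yetter--Drinfeld module, the equation holds with $R_{U,X}$ in place of $c_{U,X}$.
\end{lemma}
\begin{proof}
We have $R_{H,X}=\rho_{X\ot H}(1\ot1\ot\eta)$. Thus $R_{H,X}$ is a module map from the free module $H\ot X_0$ to $X\ot H$. The equation is the naturality of $R_{U,-}$ for this map, expanded by \eqref{hex}. In the second case, use the module map $R_{W,X}:W\ot X\to X\ot W$.
\end{proof}

\subsection{Induced modules}

The next two lemmas are needed only for the surgery formula.

\begin{lemma}\label{induced}
For every comodule $U$, the free module $W=H\ot U$ has a functorial Yetter--Drinfeld structure for which $\eta\ot1:U\to W$ is a comodule map. If $U$ is a Yetter--Drinfeld module, then $\rho:W\to U$ is a map of Yetter--Drinfeld modules. The same statements hold in $\B$.
\end{lemma}
\begin{proof}
The module $W\ot X$ is freely generated by $U\ot X$, because the map $(1\ot\rho_{U_0\ot X})(\Delta\ot1)$ is inverted by inserting $S$. So $R_{U,X}$ extends uniquely to a module map $s_X:W\ot X\to X\ot W$. By uniqueness, $s$ is natural and multiplicative in $X$, and it equals $c$ on trivial modules.

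Put $\delta_W=s_H(1\ot\eta)$. Naturality for $\Delta$ and $\epsilon$ shows that $\delta_W$ is a coaction, and it extends $\delta_U$ by construction. Naturality for $\rho:H\ot X_0\to X$ shows that $s_X=R_{W,X}$. The claim about $\rho$ is checked on the generators.
\end{proof}

Give $H^*$ the dual comodule structure, and define
\begin{align*}
a_X&=R_{H^*,X}(\epsilon^*\ot1):X\to X\ot H^*,\\
b_U&=(\ev'_H\ot1)(1\ot c_{U,H^*})(\delta_U\ot1):U\ot H^*\to U.
\end{align*}
Let $b^\sharp_U:H^*\ot U^*\to U^*$ be the result of sliding $b_U$ over a cap, so that $\ev'(1\ot b_U^\sharp)=\ev'(b_U\ot1)$. For an object $Z$, let $W(Z)=H\ot H^*\ot Z_0$ be the Yetter--Drinfeld module induced from the comodule $H^*\ot Z_0$. Define morphisms of underlying objects
$$\iota=\eta\ot\epsilon^*\ot1:Z\to W(Z),\qquad \pi=\ev'_H\ot1:W(Z)\to Z.$$

\begin{lemma}\label{branch}
With $W=W(Z)$,
\begin{align}
R_{U^*,X}&=(1\ot b_U^\sharp)(a_X\ot1)\,c_{U^*,X},\label{b1}\\
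R_{W,X}(\iota\ot1)&=(1\ot\eta\ot1\ot1)(a_X\ot1)\,c_{Z,X},\label{b2}\\
(\pi\ot1)R_{U,W}(1\ot\eta\ot1\ot1)&=c_{U,Z}(b_U\ot1).\label{b3}
\end{align}
\end{lemma}
\begin{proof}
The coaction $\delta:U\to H\ot U_0$ is a comodule map. So is its dual $\delta^*:U_0^*\ot H^*\to U^*$, and $\delta^*(1\ot\epsilon^*)=1$. Naturality and \eqref{hex} give
$$R_{U^*,X}=(1\ot\delta^*)(c_{U^*,X}\ot1)(1\ot a_X)
=(1\ot\delta^*c^{-1}_{U^*,H^*})(a_X\ot1)\,c_{U^*,X}.$$
Sliding a cap across the $H^*$ strand shows that $\delta^*c^{-1}_{U^*,H^*}=b_U^\sharp$, which proves \eqref{b1}. Equation \eqref{b2} follows from \eqref{hex}, since $H^*\ot Z_0\to W$ is a comodule map. For \eqref{b3}, the action on $W$ is multiplication in the first factor, so $R_{U,W}(1\ot\eta\ot1\ot1)=(1\ot c_{U,H^*\ot Z})(\delta\ot1\ot1)$. Now apply $\pi$.
\end{proof}

\section{The invariant}

Let $f=(v,w)$ be a framing and $D$ a generic screen. Color each rim by $H$. Just inside the wall, begin it with a coupon $\eta$ and end it with a coupon $\epsilon$. If a tangle $T$ is present, color its arcs by Yetter--Drinfeld modules in $\Pc$. A thin flow box around a chord contains two strands, which form an ordinary crossing. Replace each of these crossings by an $R$-crossing. Let $\#(D,T,H)$ be the skein of the resulting $\Pc$-graph.

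\begin{theorem}\label{main}
Let $H$ be a Hopf algebra in a rigid braided category. The skein $\#(D,T,H)$ is unchanged by deformations of $(f,D,T)$ and by adding trivial disks that have no chords. If $T$ is empty, it is an element
$$\#(M,f,H)\in\Sk_\Pc(M,f)$$
that depends only on $H$, on $M$, and on the homotopy class of $f$.
\end{theorem}
\begin{proof}
While the configuration stays generic, the chords move continuously and the graph changes by a deformation. By Lemma~\ref{generic}, the first claim reduces to the following moves.
\begin{itemize}
\item Tangency. A flow box around the chord contains two strands, and two chords appear or disappear. After dualizing a color if necessary, their $R$-crossings compose to $R^{-1}R$ or $RR^{-1}$.

\item Triple chord with a rim in the middle. In a flow box around the chord, choose planar coordinates so that the middle strand points up and the other two have slopes of opposite signs. Regard the front and back strands as pointing up, dualizing their colors if necessary. They are then a comodule $U$ and a module $X$. The middle disk covers the right half of the diagram. The two crossings with the middle strand are always chords, while the crossing of $U$ with $X$ is a chord exactly when it lies in the left half. If $U$ has positive slope, the values before and after the move are the two sides of Lemma~\ref{pentagon}. Otherwise they are the inverses of the two sides.

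\item Triple chord with an arc of $T$ in the middle. All three crossings are chords both before and after the move, and the second part of Lemma~\ref{pentagon} applies in the same way.

\item Trivial disk. Its rim has the value $\epsilon\eta=1$.
\end{itemize}
For empty $T$, Proposition~\ref{screens} now shows that the skein does not depend on $D$. A screen for $v$ is a screen for all nearby vector fields, by Lemma~\ref{bounded}. So the skein is locally constant, and hence constant, along a homotopy of $f$.
\end{proof}

The field $w$ has not been used. If it is omitted from the definition of $\Sk_\Pc$, the same proof gives an invariant of every combing $v$, whatever its Euler class.

\subsection{The ribbon invariant}

The purpose of $w$ is to pass from $\Pc$ back to $\B$. Suppose that $\B$ is a ribbon category, with twist $\theta$ and pivotal structure $j=u\theta$. Put $g=\theta^{-1}t$ on each object of $\Pc$, so that $g_H=\theta_H^{-1}S^2$. Then $g_{X\ot Y}=g_X\ot g_Y$, morphisms of $\Pc$ commute with $g$, and the pivotal structure of $\Pc$ is $jg$. We regard $\B$ as the subcategory on which $g=1$.

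Thicken a $\Pc$-graph to a ribbon graph transverse to $v$. Wherever the tangent of an edge, seen along $v$, passes through the direction of $w$, insert $g$ if it turns clockwise and $g^{-1}$ if it turns counterclockwise. Under a deformation, the inserted coupons appear in inverse pairs or pass together through another coupon. In a flow box we may deform $w$ to $\partial_x$, and then the rule converts the caps and cups of $\B$ into those of $\Pc$. It therefore defines a map
$$\Sk_\Pc(M,f)\to\Sk_\B(M).$$
From now on $\B$ is ribbon, and $\#(M,f,H)$ denotes the image in $\Sk_\B(M)$.

\section{Properties and examples}

Place $M_1^\circ$ and $M_2^\circ$ side by side, with screens attached away from the common face. The union of the screens is a screen, so the skein of a connected sum is the union of the two skeins. In $S^3$ a skein is a scalar, and the constant framing of $Q$ gives $1$ because the empty set is a screen. Let $\kappa$ be the scalar for the framing of $Q$ of degree one. Then $\kappa$ is invertible and
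\begin{equation}\label{degree}
\#(M,f+d,H)=\kappa^d\,\#(M,f,H).
\end{equation}

We will twice need to recognize a framing of degree $\pm1$. The Taft algebra of dimension $\ell^2$ is defined over $\mathbb Q(q)$, where the eigenvalue $q$ of $S^2$ on its cointegrals is a primitive $\ell$th root of unity.

\begin{lemma}\label{taft}
If a framing of $Q$ has the value $q$ for every Taft algebra, then its degree $d$ is $\pm1$.
\end{lemma}
\begin{proof}
We have $\kappa^d=q$, so $d\ne0$. Take $\ell=2|d|$. Then $\kappa$ is a root of unity in $\mathbb Q(q)$, and hence a power of $q$. So $d$ is invertible modulo $2|d|$.
\end{proof}

\subsection{Symmetric categories}

Let $\B$ be symmetric with trivial twist. A skein then has a value as an abstract tensor network, which we also write as $\#(M,f,H)$. As in \cite[\S3]{Ku}, let $e$ be a right cointegral and $\mu$ a right integral with $\mu(e)=1$, let $S^2e=qe$, and let $\sigma$ be the parity of $e$. Thus $\sigma^2=1$, and $\sigma=1$ for ordinary Hopf algebras.

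\begin{theorem}\label{symmetric}
There are a bijection $f\mapsto f'$ from framings of $M^\circ$ to framings of $M$, preserving spin structures, and exponents $k(f)\in\{0,1\}$, such that
$$\#(M,f,H)=\sigma^{k(f)}\Kup(M,f',H)$$
for all such $\B$ and all $H$.
\end{theorem}

We recall what we need from \cite{Ku}. Let $\Sigma$ be a Heegaard surface, viewed from the upper handlebody, with a minimal system of oriented lower circles $\alpha_i$ and upper circles $\beta_i$ that cross orthogonally. A framing is described by a pair $(b_1,b_2)$. The field $b_1$ is tangent to $\Sigma$. It has one zero of index $2$, and a saddle at a base point on each circle, with outgoing directions along the circle. The field $b_2$ is recorded by twist fronts, and away from them it can be taken to be the downward normal. The pair extends over $M$ if the total rotation of each lower circle relative to $b_1$ equals its signed count of fronts, and that of each upper circle equals minus this count. A front ending at a base point counts one half.

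Angles are measured in full turns. Let $\vartheta_l(p)$ and $\vartheta_u(p)$ be the rotations of the two circles, relative to $b_1$, from their base points to a crossing $p$. Suppose that no front crosses a circle, that each $\alpha_i$ has total rotation $-\frac12$, and that each $\beta_i$ has total rotation $\frac12$. Then, up to a power of $\sigma$ determined by the diagram, $\Kup$ is computed as follows. Comultiply $e$ along each $\alpha_i$, apply $S^{n(p)}$ at each crossing, multiply along each $\beta_i$, and apply $\mu$. Here
$$n(p)=2\bigl(\vartheta_l(p)-\vartheta_u(p)\bigr)+\tfrac12,$$
with the sign of the last term as corrected in \cite{CC,CWZ}. Changing the degree of the framing by $d$ multiplies $\Kup$ by $q^d$.

Call a framed diagram \emph{matched} if each $\alpha_i$ meets $\beta_i$ at a chosen point $p_i$, the following model holds in a disk about each $p_i$, and there are no other fronts. In a complex coordinate $\xi$ of large range, $\alpha_i$ is the real axis and $\beta_i$ is the imaginary axis, both positively oriented, and
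$$b_1=\overline{\exp(-3\pi\mathrm i/4)\,(\xi+1)(\xi+\mathrm i)}.$$
One front joins the base points $-1$ and $-\mathrm i$ through the third quadrant. It counts $-\frac12$ for both circles. After a small adjustment, $b_1$ has argument $3\pi/4-2\arg\xi$ on the boundary of the disk. From the formula one reads off three facts:
\begin{itemize}
\item Inside the disk, $\alpha_i$ rotates by $-\frac12$ and $\beta_i$ by $\frac12$.
\item At $p_i$, $\vartheta_l=-\frac18$ and $\vartheta_u=\frac18$, so $n(p_i)=0$.
\item The circles leave the disk with $\vartheta_l=-\frac38$ and $\vartheta_u=\frac38$.
\end{itemize}
So the condition for extending over $M$ is that every circle has rotation zero outside its disk.

\begin{lemma}\label{matched}
Every spin structure on $M$ comes from a matched diagram.
\end{lemma}
\begin{proof}
Create the crossings $p_i$ by finger moves, install the model, and extend $b_1$ with one further zero, which must have index $2$. By rotating $b_1$ with a map $\Sigma\to S^1$, arrange that $(b_1,b_2)$ induces the given spin structure along $\Sigma$.

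If the outside rotation of a circle is zero, the spin structure extends over its Heegaard disk, and changing the rotation by one changes the spin structure along the circle. Hence every outside rotation is even. Pushing a finger of a circle across the zero of index $2$ changes its rotation by $2$ or $-2$, according to the side from which the finger starts. Both sides are available, because the complement of the lower circles is connected, and so is that of the upper circles. So all outside rotations can be made zero. Finally, a spin structure on $M$ is determined by its restriction to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetric}]
Take a matched diagram. As in \cite{OS}, the points $p_i$ determine a non-singular flow, which we describe explicitly.

\emph{The flow.} Obtain $M^\circ$ by removing a ball at the zero of index $2$. Start with a gradient flow that crosses $\Sigma$ from the lower side to the upper side. The flow enters the thickened disk of $\alpha_i$ through its two flat faces and leaves through an annulus $A_i\subset\Sigma$ about $\alpha_i$. It enters the thickened disk of $\beta_i$ through an annulus $A'_i$ and leaves through the flat faces. An orbit can pass from one thickened disk to another only through the square at a crossing.

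Glue the thickened disks of $\alpha_i$ and $\beta_i$ along the square at $p_i$ alone. The result is a ball. Its boundary is divided into an entrance disk and an exit disk by four arcs, namely the sides of $A_i$ and $A_i'$ outside the square. Identify the ball with a pillow over a square whose seam consists of these arcs, with coordinate $x$ along $\alpha_i$ and coordinate $y$ along $\beta_i$. We can do this so that the other crossing squares on $\alpha_i$ are strips across the exit face in the $y$ direction, and those on $\beta_i$ are strips across the entrance face in the $x$ direction. Replace the flow in each pillow by the straight flow from entrance to exit. This gives a non-singular field $v$, transverse to $\Sigma$ outside the disks about the $p_i$. Looking along $v$, we see $(x,y)$ positively oriented and $\Sigma$ negatively oriented.

Consider the constant direction $(-1,-1)$ in a pillow. Measured in $\Sigma$, it makes the angle $\frac38$ with $\alpha_i$ and $-\frac38$ with $\beta_i$. In each quadrant at $p_i$, the set $A_i\cup A_i'$ has a concave corner where the pillow has a convex one, so this direction rotates by $-\frac12$ across the quadrant. These are also the winding data of $b_1$. We can therefore choose $w$ to be $(-1,-1)$ on the middle square of each pillow and to be $b_1$ on $\Sigma$ outside the disks. There $(b_1,b_2)=(w,-v)$, so $f=(v,w)$ has the spin structure of the diagram.

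\emph{The screen.} Let $E_i$ be the middle square of the $i$th pillow, slightly shrunk. A complete orbit passes from an entrance strip to an exit strip, so it meets the interior of some $E_i$. Join a corner of $E_i$ to the wall by a thin band that leaves the pillow at its corner and then runs in $\Sigma$, avoiding the other bands and all of the annuli $A_j$. This is a screen.

Let $U_i$ be the pair of sides of $E_i$ in the $x$ direction, regarded as one comodule. Let $X_i$ be the pair of sides in the $y$ direction, regarded as one module. Each unmatched crossing $p\in\alpha_i\cap\beta_j$ gives four chords, which by \eqref{hex} form one $R$-crossing of $U_i$ with $X_j$. A band that crosses $\beta_j$ similarly passes in front of $X_j$. There are no other chords.

\emph{The network.} An $R$-crossing is a line colored by $H$ from a coaction to an action. Pull $X_j$ back along the chords at $p$ until it reaches $U_i$. Relative to $w$, it makes $\vartheta_l(p)-\vartheta_u(p)+\frac34$ counterclockwise turns. By Lemma~\ref{duals}, each half-turn composes the action with $S$. So the line at $p$ carries $S^{n(p)+1}$.

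The coactions on $U_i$ combine into one coaction followed by a coproduct, ordered along $\alpha_i$. The actions on $X_i$ combine into a product, ordered backwards along $\beta_i$, followed by one action. The boundary of $E_i$ is thus a tensor $\Theta$ with one incoming line, one outgoing line, and the two edges of its band.

To compute $\Theta$, place such a square in a flow box, with a comodule $U$ passing in front of it in the $x$ direction and a module $X$ passing behind it in the $y$ direction. Retract the square into its corner. By the moves in the proof of Theorem~\ref{main}, the diagram equals $R_{U,X}$ together with a bare arc. Taking $U=X=H$ shows that $\Theta$ is the identity of $H$ together with a bare arc. After this substitution, each rim runs from $\eta$ to $\epsilon$ through coactions only. Since $\Delta\eta=\eta\ot\eta$, the rims disappear.

What remains is, for each $i$, a product backwards along $\beta_i$ followed by a coproduct along $\alpha_i$, with $S^{n(p)+1}$ at each unmatched crossing. Kuperberg's network reduces to the same one if we apply at each $p_i$ the identity
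\begin{equation}\label{zigzag}
\mu(e_{(1)}h)\,e_{(2)}=S(h),
\end{equation}
which holds up to $\sigma$ \cite[\S3]{Ku}. By Lemma~\ref{matched}, this proves the formula for one framing in each spin structure.

\emph{The degree.} Take the genus one diagram of $S^3$ with three crossings in a zigzag, matched at the middle one. Arrange that its two bigons lie in the first and third quadrants and do not contain the zero of index $2$. From the model, both outer crossings have $n(p)=1$. Up to $\sigma$, the value is
$$\mu\bigl(e_{(1)}S(e_{(2)})S(e_{(3)})\bigr)=\mu(Se)=q\,\mu(S^{-1}e)=q,$$
where the last step is \eqref{zigzag} applied to the left cointegral $h=S^{-1}e$. By Lemma~\ref{taft}, the associated framing of $Q$ has degree $\pm1$. So $\kappa^{\pm1}$ is $q$ or $\sigma q$, with the same choices for every $H$. The theorem now follows from \eqref{degree}.
\end{proof}

\subsection{Modular categories}

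Let $\B$ be \emph{modular}, that is, a finite ribbon tensor category over an algebraically closed field whose braiding is non-degenerate. We use the following results of Lyubashenko \cite{Ly,KL}. The coend $C_\B=\int^ZZ^*\ot Z$ has a non-zero integral $\Lambda_\B:\mathbf1\to C_\B$. Let $M_L$ be the result of surgery on a framed link $L\subset S^3$. Coloring $L$ by $\Lambda_\B$ defines a functional $\langle L,-\rangle_\B$ on $\Sk_\B(M_L)$. A $\pm1$-framed circle around a strand $V$ acts as $G_\pm^\B\theta_V^{\mp1}$ for some non-zero scalars $G_\pm^\B$. If the linking matrix has $n_+$ positive and $n_-$ negative eigenvalues, then
$$\tau_\B(M_L,\Gamma)=(G_+^\B)^{-n_+}(G_-^\B)^{-n_-}\langle L,\Gamma\rangle_\B$$
is a topological invariant.

Let $\Y$ be the category of Yetter--Drinfeld modules over $H$ in $\B$. It is a finite braided tensor category, and it is non-degenerate \cite[\S6]{Sh2}. Hence it is unimodular \cite[\S8.10]{EGNO}, and its coend has a non-zero integral $\Lambda:\mathbf1\to C_\Y$, unique up to a scalar \cite{Sh3}. The forgetful functor to $\B$ is exact, so it preserves this coend and the corresponding end.

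A \emph{color} is a morphism $\omega:\mathbf1\to C_\Y$ in $\B$. Let $\psi_W:W\ot V\to W\ot V$ be morphisms of $\B$ that are natural in $W\in\Y$. Closing the strand $W$ on the left with $\omega$ gives an endomorphism $\omega(\psi)$ of $V$. We need two facts.
\begin{itemize}
\item[(I)] If $\psi$ is a natural endomorphism of the forgetful functor, then $\Lambda(\psi_{W\ot V})=\Lambda(\psi_W)\,1_V$.
\item[(N)] A color $\omega$ is determined by the maps $\omega(R_{V,W}R_{W,V})$ for $V\in\Y$.
\end{itemize}
Fact (I) follows from the equation that defines an integral, since the product of $C_\Y$ is induced by $\ot$. Fact (N) holds because non-degeneracy means that the double braiding induces an isomorphism $C_\Y\to\int_VV\ot V^*$.

The category $\Y$ need not be ribbon, so following \cite{Sa} we use \emph{even} links, those whose framings are all even. Present such a link $L$ as the closure of a tangle diagram in which each arc starts at the bottom, ends just to the left of its start, and has total rotation $+\frac12$. This is possible because the writhe and the rotation number of a knot diagram have odd sum. Such a diagram has a value in $\Y$ without any pivotal structure \cite{FY}. Closing each arc with an integral gives a number $\langle L\rangle_\Y$, which is the usual one if $\Y$ is ribbon.

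\begin{theorem}\label{surgery}
Let $H$ be any Hopf algebra in a modular category $\B$. The integral of $\Y$ can be normalized so that, for every even link $L$,
$$\bigl\langle L,\#(M_L,f_L,H)\bigr\rangle_\B=\langle L\rangle_\Y.$$
Here $f_L$ is a framing that depends only on the diagram of $L$, and every framed manifold has the form $(M_L,f_L+d)$. If $\Y$ has a ribbon structure and $\zeta_\pm=G_\pm^\Y/G_\pm^\B$, then for every framed manifold
$$\tau_\B\bigl(M,\#(M,f,H)\bigr)=\zeta_+^{k_+}\zeta_-^{k_-}\,\tau_\Y(M),$$
with integers $k_\pm$ that are independent of $\B$ and $H$.
\end{theorem}

We first construct the integral from induced modules, in the spirit of \cite{BV2}. The maps $\pi^*\ot\iota:Z^*\ot Z\to W(Z)^*\ot W(Z)$ induce a morphism $C_\B\to C_\Y$ in $\B$. Apply it to $\Lambda_\B$ with one positive twist, and call the resulting color $\omega$.

Let $\gamma_V:V^{**}\to V$ be the clockwise negative curl in $\Y$, defined by $\ev(1\ot\gamma_V)=\ev R_{V^*,V^{**}}$. Put $\nu=\gamma j$. This is a natural automorphism of the forgetful functor, and the usual formula for a doubled curl gives
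\begin{equation}\label{nu}
\nu^{-1}_{W\ot V}=R_{V,W}R_{W,V}(\nu_W^{-1}\ot\nu_V^{-1}).
\end{equation}

\begin{lemma}\label{integral}
The color $\Lambda_\Y$ obtained from $\omega$ by inserting $\nu_W$ at the start of the strand $W$ is a non-zero integral.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{circle}
\omega(R_{V,W}R_{W,V})=G_+^\B\,\nu_V.
\end{equation}
Both sides are natural in $V$. As a comodule, $V$ is a quotient of $V_0\ot H^*$, by the map $\delta^*$ in the proof of Lemma~\ref{branch}. By Lemma~\ref{induced}, $V$ is then a quotient of $H\ot V_0\ot H^*$ in $\Y$. So we may assume that $V$ is a Yetter--Drinfeld module in $\Pc$.

By \eqref{b2} and \eqref{b3},
$$(\pi\ot1)R_{V,W(Z)}R_{W(Z),V}(\iota\ot1)=c_{V,Z}(b_Va_V\ot1)c_{Z,V}.$$
Thus the left side of \eqref{circle} is $G_+^\B\theta_V^{-1}b_Va_V$. On the other hand, \eqref{b1} gives
$$\ev'R_{V^*,V}=\ev'c_{V^*,V}(1\ot b_Va_V).$$
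Since the pivotal structure of $\Pc$ is $jg$, we have $\ev'R_{V^*,V}=\ev(1\ot\nu g)$ and $\ev'c_{V^*,V}=\ev(1\ot\theta^{-1}g)$. As $g$ commutes with $b_Va_V$, it follows that $\nu_V=\theta_V^{-1}b_Va_V$. This proves \eqref{circle}.

Let $\Lambda'$ be the integral $\Lambda$ with $\nu_W^{-1}$ inserted. By \eqref{nu} and (I),
$$\Lambda'(R_{V,W}R_{W,V})=\Lambda(\nu_W^{-1})\,\nu_V.$$
By (N), the scalar $\Lambda(\nu_W^{-1})$ is not zero, and $\omega$ is a non-zero multiple of $\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surgery}]
Add a clockwise negative curl at the start of each arc of the tangle that presents $L$. Place the resulting tangle $T$ in $Q$, which has the constant framing, with its ends on the face $y=-1$. Color the $i$th arc by $W(Z_i)$, with $Z_i\in\B$. Precompose the value of $\#(D,T,H)$ with the maps $\pi^*\ot\iota$, and close each $Z_i$ with $\Lambda_\B$ and a positive twist. We compute the resulting number with two screens.

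With the empty screen, every crossing of $T$ is an $R$-crossing. Each added curl has the value $\nu g$, and $g\iota=\iota$. So the number is $\langle L\rangle_\Y$, computed with $\Lambda_\Y$.

\emph{The second screen.} Put a small disk between the two strands at every crossing of $T$. Join these disks to the wall by thin bands that avoid $T$ and stay away from the face $y=-1$. This screen $D$ shrinks within itself to trivial disks, so by Theorem~\ref{main} it gives the same number.

Close the arcs of $T$ by small cups near the wall. Around each component take a thin annulus $A$ transverse to $v$, with local coordinates $x$ across it and $y$ along it. Thicken $A$ along the flow to a solid torus $N$. If these are thin enough, an orbit cannot leave one solid torus and enter another, or the same one again, without meeting the interior of $D$. Also no chord between rims meets $N$.

The chords that end on $T$ correspond to pieces of rim that pass across $A$, in front of it or behind it. Deform the flow in a thin layer in front of $N$, sliding in the $y$ direction, until along each arc of $T$ all of the back pieces precede all of the front pieces. An orbit segment that misses the interior of $D$ crosses these layers at most once, so $D$ remains a screen. Each closed component has rotation number zero, so we can also deform $w$ to equal $\partial_y$ near $N$.

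Move the pieces of rim along the flow until they lie just outside $N$. By \eqref{hex}, we may treat the back pieces as one module $X$ running in the direction $-x$, and the front pieces as one comodule $U$ running in the direction $+x$. Slide $\iota$ and $\pi$ along the arc until they reach these two crossings, and apply \eqref{b2} and \eqref{b3}. The arc is now colored by $Z_i$, and it crosses $X$ and $U$ by ordinary crossings. On its left, outside $N$, a strand $H^*$ runs from a coupon $a_X$ to a coupon $b_U$. Let $\Gamma$ be the whole graph other than the $Z_i$ strands. The positive twists cancel the added curls, so the number is $\langle L,\Gamma\rangle_\B$.

\emph{The surgery.} We use Goodman's surgery on flows \cite{Go}. Cut along each $A$ and reglue by a Dehn twist $(x,y)\mapsto(x,y+\chi(x))$. Choose its direction so that $U$, projected along the new flow to the back of $N$, turns right and goes once around $A$. The twist preserves $v$ and $w=\partial_y$, so we get a framed manifold.

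The straight arc across the front of $N$ is now isotopic to the spiral across the back. Together they form a right-handed helix that goes once along $N$ and once around it. So the surgery has coefficient $+1$ relative to $A$, and the manifold is $M_L$. Call the framing $f_L$.

For the same reason as before, $D$ is a screen for the new flow. Its chords are the old chords between rims, and the chords through each $N$. The latter form the single $R$-crossing $R_{U^*,X}$ at which the spiral meets $X$. By \eqref{b1}, this is an ordinary crossing together with a strand $H^*$ across one corner. That corner belongs to the triangle bounded by $U$, by $X$, and by the left edge of $A$. Slide the strand across the triangle and out of $N$. The resulting graph is $\Gamma$. Hence $\Gamma$ represents $\#(M_L,f_L,H)$, which proves the first formula.

\emph{Other framings.} Outside the solid tori, $f_L$ is homotopic to the constant framing. So its spin structure is the one that extends over the trace of the surgery. Every closed spin 3-manifold arises in this way \cite{Kap}, and hence every framed manifold has the form $(M_L,f_L+d)$.

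Let $L_0$ be the $0$-framed Hopf link, so that $M_{L_0}=S^3$. To find the degree of $f_{L_0}$, let $H$ be an ordinary Hopf algebra with dual bases $h_i$ and $h^i$. Then $\Y$ is the category of modules over the double, with $R$-matrix $\sum h^i\ot h_i$. We have
$$\nu=\sum h^iS(h_i),\qquad \nu^{-1}=\sum h^iS^{-2}(h_i).$$
By (I), $\Lambda_\Y$ is a right integral $\lambda$ on the double, and $\lambda(\nu^{-1})=\pi\iota=1$. Therefore $\lambda(\phi h)=q\,\phi(e)\mu(h)$ for $\phi\in H^*$ and $h\in H$. The double is unimodular, so $\lambda(ab)=\lambda(S^2(b)a)$ \cite{Ra}, which gives $\lambda(h\phi)=\phi(e)\mu(h)$. Thus
$$\langle L_0\rangle_\Y=\sum\lambda(h_jh^i)\,\lambda(h^jh_i)=q.$$
By Lemma~\ref{taft}, $f_{L_0}$ has degree $\pm1$.

Return to general $\B$ and $H$, with $\Y$ ribbon. Since $\tau(S^3)=1$, the value of $L_0$ in either category is $G_+G_-$. So the first formula, applied to $L_0$, gives $\kappa^{\pm1}=\zeta_+\zeta_-$. The second formula now follows from the first and \eqref{degree}.
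\end{proof}

\subsection{The braided line}

Let $q$ be a primitive complex root of unity of odd order $\ell>1$. Let $\B$ be the category of finite-dimensional $\Z/\ell$-graded vector spaces, with braiding $q^{ab}$ in degrees $(a,b)$ and twist $q^{a^2}$. It is modular. Let $H=\mathbb C[x]/(x^\ell)$, where $x$ is primitive of degree one. Then $g(x^a)=q^{-a}x^a$ and
$$R_{H,H}(x^a\ot x^b)=\sum_k\binom ak_{\!q}\,q^{(a-k)b}\,x^{b+k}\ot x^{a-k}.$$
So $\#(M,f,H)$ is a finite sum of graphs colored by one-dimensional objects, with one Gaussian binomial coefficient for each chord. Let $h(M)$ be the order of $H_1(M,\Z)$ if this group is finite, and zero otherwise.

\begin{corollary}
For every framed manifold there is an integer $k$ such that
$$\tau_\B\bigl(M,\#(M,f,H)\bigr)=\pm q^k\,h(M)\,\tau^{\mathrm{SO}(3)}_\zeta(M).$$
Here $\zeta$ is the $\ell$th root of unity with $\zeta^2=q$ or $\zeta^2=q^{-1}$, according to the convention for the $R$-matrix of $u_\zeta(\mathfrak{sl}_2)$.
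\end{corollary}
\begin{proof}
The category $\Y$ is that of modules over $u_\zeta(\mathfrak{sl}_2)$ \cite{La,LW}, so $\tau_\Y$ is its Hennings invariant. By \cite[Theorem~1.1]{CKS}, this equals $h(M)\tau_\zeta^{\mathrm{SO}(3)}(M)$. It remains to compute $\zeta_\pm$.

Let $\lambda$ be an integral and $\theta_\Y$ the twist of $\Y$. Then $\nu^{-1}=\theta_\Y K^{\pm1}$, and by the proof of Lemma~\ref{integral}
$$G_\pm^\Y=G_+^\B\,\lambda(\theta_\Y^{\pm1})/\lambda(\nu^{-1}).$$
The functional $\lambda$ extracts the coefficient of one monomial $F^{\ell-1}K^bE^{\ell-1}$. In the standard formulas for $\theta_\Y$ and $\theta_\Y^{-1}$ (see, for example, \cite{DM}), the coefficients of all such monomials agree up to signs and powers of $q$. Also the Gauss sums $G_+^\B$ and $G_-^\B$ agree up to sign. Hence $\zeta_+$ and $\zeta_-$ are powers of $q$ up to sign, and Theorem~\ref{surgery} applies.
\end{proof}

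Two questions remain. Theorems~\ref{symmetric} and~\ref{surgery} show that the normalizing exponents are independent of $H$, but we have not expressed them in terms of classical invariants of the framing. And when $\B$ is neither symmetric nor modular, Theorem~\ref{main} still defines the skein, but we do not know another description of it.

\end{document}
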